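\documentclass[10pt]{amsart}
\usepackage{amssymb}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\C{{\mathcal C}}
\def\Cb{\overline{\mathcal C}}
\def\F{{\mathcal F}}
\def\K{{\mathcal K}}
\def\eps{\varepsilon}
\def\tr{\operatorname{tr}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]

\title[Uniqueness of harmonic functions in convex cones]{Harmonic functions of centered random walks in a convex cone: the optimal moment condition for uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the positive harmonic functions of a centered irreducible random walk on $\Z^d$ killed when it leaves a convex cone. Let $p$ be the exponent of the cone relative to the covariance of the steps, and let $r\ge 2$. We prove that a finite moment of order $r$ guarantees that there is at most one harmonic function, up to a constant factor, if and only if either $p<3$, or $r>2$ and $r\ge p-1$. The harmonic function, when it exists, is then the limit of the ratios $\P_x(\tau>n)/\P_0(\tau>n)$, where $\tau$ is the exit time. In all other cases, and for every convex cone, we construct a symmetric random walk with uncountably many minimal harmonic functions. The proofs combine the monotonicity of harmonic functions with an analysis of the jumps that land near the boundary.
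\end{abstract}
\maketitle

\section{Introduction}

A centered irreducible random walk on $\Z^d$ has no positive harmonic functions other than the constants. When such a walk on $\Z$ is killed outside a half-line, the positive harmonic function is still unique up to a constant factor, whatever the tails of the steps; see Doney~\cite{Doney}. It is natural to ask whether this remains true for a walk on $\Z^d$ killed at the time $\tau$ of its first exit from a convex cone.

Let us recall what is known. For walks with bounded steps, uniqueness was obtained by Raschel~\cite{Raschel} for small steps in the quadrant, by Bouaziz, Mustapha and Sifi~\cite{BMS} in orthants, and by Mustapha and Sifi~\cite{MS} in Lipschitz domains.

For unbounded steps, the results involve the degree of homogeneity $p\ge1$ of the positive harmonic function of the limiting Brownian motion in the cone. Denisov and Wachtel~\cite{DW15,DW19} constructed a harmonic function when the steps have a finite moment of order $r$, with $r>2$ and $r\ge p$; see~\cite{DW24} for refinements. Duraj, Raschel, Tarrago and Wachtel~\cite{DRTW} proved that it is unique when
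\be\label{eq-DRTW}
r>p+p_\partial+d-2+(2-p)^+ .
\ee
Here $p_\partial\ge 1$ is the largest exponent of a tangent cone at a non-zero boundary point. Equality is allowed for $C^2$ cones, for which a pointwise bound on the step distribution can also be used instead. Their proof goes through the asymptotics of the Green function, which identify the whole Martin boundary and for which high moments are really needed.

Ignatiouk-Robert~\cite{IR} followed a different route, based on multidimensional ladder heights. With no assumption on the tails, she proved that if $\E_0(\tau)=\infty$, then the harmonic function is unique and is the limit of the ratios $\P_x(\tau>n)/\P_0(\tau>n)$. In terms of the exponent this corresponds essentially to $p\le2$. When $\tau$ is integrable, her theorem gives a decomposition of harmonic functions, but neither uniqueness nor convergence.

In the present paper we treat the integrable case and find the exact order of the moment required. Finite variance is enough when $p<3$. Any moment of order $r>2$ is enough when $p=3$, and the moment of order $p-1$ is enough when $p>3$. None of these conditions involves the dimension or the regularity of the cone. Conversely, in every convex cone with $p\ge3$, uniqueness fails under any moment of lower order $r\geq 2$. In particular, the hypothesis $\E_0(\tau)=\infty$ cannot simply be removed from the theorem of~\cite{IR}, even for symmetric walks with finite variance in the quadrant.

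The numbers $3$ and $p-1$ have the following origin. A long jump that lands deep in the cone can be made from the origin, so the equation $Ph(0)=h(0)$ controls the total contribution of such jumps to a harmonic function $h$. A long jump almost parallel to the boundary may be available only far from the origin, and escapes this control. At distance $R$ from the origin it acts as a source proportional to $R$ during a time of order $R^2$. The resulting growth $R^3$ competes with the diffusive growth $R^p$. Under our moment condition the $h$-transform makes only finitely many long jumps, and this forces uniqueness. Otherwise the long jumps can be arranged along a binary tree, each branch of which carries its own harmonic function.

Several ingredients come from earlier work. The monotonicity of harmonic functions, proved in~\cite{IR}, replaces the Harnack and Carleson inequalities throughout. The splitting of a harmonic function into a local part and a part due to one long jump is modelled on the boundary Harnack principle for stable processes~\cite{BKK}. The Brownian harmonic function is used as an approximate martingale as in~\cite{Var,DW15,DW19}. Rare jumps on sparse scales are a classical source of counterexamples for Green functions~\cite{Wil,DuW}, and they are used in~\cite{EK} to obtain tree-like Poisson boundaries of groups.

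\section{Preliminaries}\label{sec-prelim}

Let $\C\ne\R^d$ be a non-empty open convex cone with vertex $0$, and let $E=\Cb\cap\Z^d$. We denote by $(S(t))$ the random walk on $\Z^d$ with step distribution $\mu$, and by $(X(t))$ this walk killed at the time $\tau=\inf\{t: S(t)\notin E\}$. Functions on $E$ are extended by zero, and
\[
Pf(x)=\sum_z\mu(z)f(x+z),\quad x\in E.
\]
A \emph{harmonic function} is a non-zero function $h:E\to\R_+$ with $Ph=h$. It is \emph{minimal} if every harmonic function below it is proportional to it. Let $M_r=\sum_z|z|^r\mu(z)$. We use the following hypotheses.
{\em
\begin{enumerate}
\item[(A0)] $(X(t))$ is irreducible on $E$.
\item[(A1)] $M_1<\infty$ and $\sum_z z\mu(z)=0$.
\item[(A2)] $M_2<\infty$.
\end{enumerate}
}
Under (A0) and (A1), $\tau$ is almost surely finite, $(X(t))$ is transient, and harmonic functions are strictly positive. By the Poisson--Martin theorem~\cite{Dynkin}, every harmonic function is an integral of minimal ones.

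We write $x\preceq y$ if $y-x\in\Cb$, and call a function \emph{increasing} if it is so for this order. Let $\delta(x)$ be the distance from $x$ to $\R^d\setminus\C$. We fix $v\in E$ with $\delta(v)\ge d$ and put $v_R=\lceil R\rceil v$. Then $y\preceq v_R$ whenever $|y|\le R$.

The following statement is contained in Corollaries~4.1 and~4.2 of~\cite{IR}.

\begin{prop}[Ignatiouk-Robert]\label{pr-IR} Under {\rm (A0)} and {\rm (A1)} the following assertions hold.
\begin{enumerate}
\item[(a)] Every harmonic function is increasing.
\item[(b)] If $\E_0(\tau)=\infty$, then $\P_x(\tau>n)/\P_0(\tau>n)$ converges to a harmonic function, and every harmonic function is proportional to it.
\item[(c)] If $\E_0(\tau)<\infty$, then $h(x)\ge h(0)\E_x(\tau)/\E_0(\tau)$ for every harmonic function $h$ and all $x\in E$.
\end{enumerate}
\end{prop}

Two further hypotheses are made in~\cite{IR}, and both follow from ours. The first, $\sum_z e^{\langle\alpha,z\rangle}\mu(z)>1$ for $\alpha\ne0$, is Jensen's inequality. The second asks that any $x,y\in E$ be joined in $E$ by a path of length $O(|x-y|)$ with steps in a fixed finite subset of the support of $\mu$. To check it, fix paths in $E$ from $0$ to $v$, from $v$ to $0$, and from $v$ to each $v\pm e_i$. Their translates by elements of $E$ remain in $E$. With these translates one can go from $x$ to $x+2v$, follow a nearest-neighbour path within distance $d$ of the segment $[x+2v,y+2v]$, and return to $y$. In the same way, (A0) holds as soon as $\mu$ charges $\pm v,\pm e_1,\dots,\pm e_d$.

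Under (A0)--(A2) the covariance matrix $\Gamma$ of $\mu$ is positive definite. For any positive definite $\Gamma$ there is a function $u>0$ on $\C$, unique up to a factor, that vanishes on $\partial\C$ and solves $\tr(\Gamma D^2u)=0$. It is homogeneous of some degree $p=p(\C,\Gamma)\ge1$, the \emph{exponent} of the cone; see~\cite{BS}. The exponent is unchanged when $\Gamma$ is multiplied by a constant. It equals $1$ for a half-space, and it increases strictly when $\C$ is replaced by a strictly smaller convex cone, because the first Dirichlet eigenvalue of the spherical section does. Extended by zero, $u$ is Lipschitz on bounded sets~\cite[Section~2]{DW19}.

Let $B$ be a Brownian motion with covariance $\Gamma$. The boundary Harnack principle at the vertex~\cite[Chapter~III]{Bass} and scaling give a constant $c_0$ such that, for all $K\ge2$,
\be\label{eq-BM}
\begin{aligned}
\P_v(B\text{ hits }Kv+\C\text{ before leaving }\C)&\ge c_0^{-1}K^{-p},\\
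\sup_{|x|\le1}\P_x(|B|\text{ reaches }K\text{ before $B$ leaves }\Cb)&\le c_0K^{-p}.
\end{aligned}
\ee

\section{Main results}

\begin{defi} A pair $(p,r)$ with $p\ge1$ and $r\ge2$ is \emph{admissible} if either $p<3$, or $r>2$ and $r\ge p-1$.
\end{defi}

\begin{theorem}\label{th1} Suppose that {\rm (A0)--(A2)} hold and that $M_r<\infty$ for some $r$ such that $(p(\C,\Gamma),r)$ is admissible. Then the following assertions hold.
\begin{enumerate}
\item[(i)] Any two harmonic functions are proportional.
\item[(ii)] If $h$ is a harmonic function, then
\[
\lim_{n\to\infty}\P_x(\tau>n)/\P_0(\tau>n)=h(x)/h(0),\quad\forall x\in E.
\]
\item[(iii)] A harmonic function exists if $p<2$, or if $r>2$ and $r\ge p$, or if for each $x\in E$ only finitely many steps lead from $x$ into $E$.
\end{enumerate}
\end{theorem}

The new assertions are (i) and (ii). Assertion (iii) is essentially known~\cite{DW19,IR} and is included because it takes only a few lines here. It shows that the harmonic function of Denisov and Wachtel is unique under the very hypotheses used to construct it. We do not give a criterion for existence in the remaining cases.

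The next theorem shows that admissibility cannot be weakened, for any cone and any covariance. The condition $\tr\Gamma=1$ is only a normalization.

\begin{theorem}\label{th2} Let $\Gamma$ be positive definite with $\tr\Gamma=1$, let $p=p(\C,\Gamma)$ and $r\ge2$. Suppose that $(p,r)$ is not admissible, that is, $r<p-1$ or $(p,r)=(3,2)$. Then there is a symmetric distribution $\mu$ on $\Z^d$ with covariance $\Gamma$ and $M_r<\infty$, satisfying {\rm (A0)}, for which $(X(t))$ has uncountably many pairwise non-proportional minimal harmonic functions.
\end{theorem}

The proofs are given in Sections~\ref{sec-th1} and~\ref{sec-th2}.

\section{Application to the quadrant and to general cones}

\noindent{\bf Example.} Let $E=\Z_+^2$, assume (A0)--(A2), and let $\rho$ be the correlation coefficient of the two coordinates of a step. Then $p=\pi/\arccos(-\rho)$. The example in~\cite{IR} gives uniqueness for $\rho\ge0$, and for $\rho<0$ condition~\eqref{eq-DRTW} asks for about $p+1$ moments. Our theorems give the following picture.
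\begin{itemize}
\item[--] If $\rho>-1/2$, there is at most one harmonic function up to a factor.
\item[--] If $\rho=-1/2$, this is true when $M_r<\infty$ for some $r>2$, and can fail under (A2) alone.
\item[--] If $\rho<-1/2$, it is true when $M_{p-1}<\infty$, and can fail under any moment of lower order.
\end{itemize}

\begin{cor} The half-spaces are the only convex cones $\C\neq\R^d$ in which every walk satisfying {\rm (A0)} and {\rm (A1)} has at most one harmonic function up to a factor.
\end{cor}
\begin{proof} A centered walk has a non-integrable exit time from a half-space, so Proposition~\ref{pr-IR}(b) applies there. Any other cone $\C$ lies in a wedge $\{\ell_1>0,\ell_2>0\}$ with independent linear forms $\ell_1,\ell_2$. Choose $\Gamma$ so that their correlation is less than $-1/2$. Then $p(\C,\Gamma)>3$, and Theorem~\ref{th2} applies with $r=2$.
\end{proof}

\section{Proof of Theorem~\ref{th1}}\label{sec-th1}

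\subsection{Preliminary results}\label{sub-prelim}
In this subsection only (A0)--(A2) are assumed. The letter $c$ denotes positive constants that may change from line to line. They may depend on $\mu$, $\C$ and fixed exponents, but not on the points or scales under consideration, nor on the function $f$. All radii are at least $1$. Let
\[
T_R=\inf\{t\ge0:|S(t)|>R\},\qquad b_R(x)=\P_x(S(t)\succeq v_R\text{ for some }0\le t<\tau).
\]
Denote by $\F$ the set of increasing functions $f:E\to\R_+$ with $Pf\le f$, and put $\bar f(R)=f(v_R)$. Thus $f(y)\le\bar f(R)$ for $|y|\le R$. The set $\F$ contains the harmonic functions. It also contains $b_R$, which is strictly positive and satisfies $Pb_R(x)=b_R(x)$ for $|x|<R$. If $f\in\F$ and $y\in E$, then the restriction of $f(y+\cdot)$ to $E$ is in $\F$. By optional stopping,
\be\label{eq-low}
f(x)\ge b_R(x)\bar f(R),\quad f\in\F,\ x\in E.
\ee

\begin{lemma}\label{lem-ruin} For $x\in E$ and $n\geq1$,
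\[
\P_x(\tau>n)\le c\,\frac{1+\delta(x)}{\sqrt n},\qquad \E_x(T_R)\le cR^2,\qquad \E_x(T_R\wedge\tau)\le c(1+\delta(x))R.
\]
If $|x|\le 3R/4$, then $\P_x(T_R<\tau)\le c(1+\delta(x))/R$.
\end{lemma}
\begin{proof} The cone lies in a half-space whose boundary is at distance $\delta(x)$ from $x$. The first bound is therefore the gambler's ruin estimate for centered walks with finite variance, which is uniform over the projections of $(S(t))$ on unit vectors~\cite[Theorem~5.1.7]{LL}. The second follows from the central limit theorem. With $n=\lceil R^2\rceil$, the third follows from
\[
\E_x(T_R\wedge\tau)\le\sum_{t<n}\P_x(\tau>t)+\P_x(\tau>n)\sup_y\E_y(T_R).
\]
The last one is a consequence of Wald's identity $\E_x|S(T_R\wedge\tau)-x|^2=\tr\Gamma\;\E_x(T_R\wedge\tau)$.
\end{proof}

\begin{lemma}\label{lem-donsker} The following assertions hold.
\begin{enumerate}
\item[(a)] For every $q>p$, all $f\in\F$ and all $R\le R'$,
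\be\label{eq-doub}
\bar f(R')\le c(R'/R)^q\bar f(R).
\ee
Moreover $b_{2R}(x)\ge c\,b_R(x)$ for all $x\in E$.
\item[(b)] For every $\eta>0$, $b_R(x)$ is bounded away from zero over all $R$ and all $x\in E$ with $\delta(x)\ge\eta R$.
\item[(c)] For $K\geq 2$, $\limsup_{R\to\infty}\sup_{|x|\le R}\P_x(T_{KR}<\tau)\le c_0K^{-p}$.
\end{enumerate}
\end{lemma}
\begin{proof} Assertion (c) follows from Donsker's theorem and~\eqref{eq-BM}. For the same reason, if $K$ is a large integer, then $b_{Kn}(v_n)\ge K^{-q}$ for all large $n$. We iterate this bound by means of~\eqref{eq-low} and use (A0) for bounded radii. This gives $b_{R'}(v_R)\ge c(R/R')^q$, and (a) follows from~\eqref{eq-low}. If $\delta(x)\ge\eta R$, then $x\succeq\lfloor\eta R/|v|\rfloor v$, which gives (b).
\end{proof}

With slightly more than two moments there is no loss in the exponent. This is needed only when $r=p-1$ in (i) and (ii), and when $r=p$ in (iii). It is proved in Section~\ref{sec-exact}.

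\begin{prop}\label{pr-exact} If $M_r<\infty$ for some $r>2$, then~\eqref{eq-doub} holds with $q=p$.
\end{prop}

The effect of long jumps will be measured by
\[
J_f(R)=\sum_{|z|>R}\mu(z)f(v_{2R}+z).
\]
For $f\in\F$, it dominates $\sum_{|z|>R}\mu(z)f(y+z)$ whenever $|y|\le2R$.

\begin{lemma}\label{lem-J} Let $f\in\F$. Then
\be\label{eq-J}
J_f(R)\le cR^{-2}\bar f(R).
\ee
If $Pf=f$ on $\{y\in E:|y|\le2R\}$, then for $x\in E$ with $|x|\le 3R/2$,
\begin{align}
f(x)&\le\bar f(3R)\,\P_x(T_{2R}<\tau)+\E_x(T_{2R}\wedge\tau)\,J_f(R),\label{eq-split}\\
f(x)&\le c(1+\delta(x))\bar f(R)/R.\label{eq-lin}
\end{align}
Finally, if $h$ is a harmonic function, then
\be\label{eq-Jh}
J_h(R)\le c\sum_{|z|>R}\mu(z)\Bigl(h(z)+R\,\frac{\bar h(|z|)}{|z|}\Bigr).
\ee
\end{lemma}
\begin{proof} Start the walk at $x=v_{2R}+v_R$, and let $T$ be the first time when $|S(t)-x|>R/2$. Before $T$ we have $S(t)\succeq v_{2R}$, and any step longer than $R$ ends this period. Hence $f(x)\ge\E_xf(S(T))\ge\E_x(T)J_f(R)$. By Wald's identity $\E_x(T)\ge cR^2$, and $f(x)\le\bar f(5R)\le c\bar f(R)$. This proves~\eqref{eq-J}.

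If $Pf=f$ in the ball of radius $2R$, which contains finitely many lattice points, then $f(x)=\E_x(f(S(T_{2R}));T_{2R}<\tau)$. Either $|S(T_{2R})|\le3R$, or the last step is longer than $R$. This gives~\eqref{eq-split}. Then~\eqref{eq-lin} follows from Lemma~\ref{lem-ruin}, \eqref{eq-doub} and~\eqref{eq-J}.

To prove~\eqref{eq-Jh}, let $|z|>R$. If $\delta(z)\ge|v_R|$, then $z-v_R\in E$. Applying~\eqref{eq-doub} to $h(z-v_R+\cdot)$, we get $h(z+v_{2R})\le ch(z)$. Otherwise $\delta(z+v_{2R})\le cR$ and $|z+v_{2R}|\le c|z|$. Then~\eqref{eq-lin} and~\eqref{eq-doub} give $h(z+v_{2R})\le cR\bar h(|z|)/|z|$.
\end{proof}

Put $\theta_k=T_{2^{k+1}}$ and, for $j\le k$,
\[
A_{j,k}=\{\theta_k<\tau,\ |S(\theta_i)|\le3\cdot2^i\text{ for all }j\le i\le k\}.
\]
We let $A_{j,j-1}$ be the sure event. The next lemma says that surviving without a long overshoot is not much more likely than going deep into the cone.

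\begin{lemma}\label{lem-deep} There is $j_0$ such that for all $x\in E$ and $k\ge j\ge j_0$,
\be\label{eq-A}
\P_x(A_{j,k})\le c\,b_{2^k}(x)\Bigl(1+\frac{2^{j-k}}{b_{2^j}(x)}\Bigr).
\ee
Moreover, for all $x\in E$ and $R\geq 1$,
\be\label{eq-surv}
c^{-1}b_R(x)\le\P_x(\tau>R^2)\le c\,b_R(x).
\ee
\end{lemma}
\begin{proof} Let $a_k=\P_x(A_{j,k})$ and $\eta>0$. We split $A_{j,k}$ according to whether $\delta(S(\theta_k))\ge\eta2^k$ or not. By Lemma~\ref{lem-donsker}(b) and the strong Markov property, the first part has probability at most $c_\eta b_{2^{k+1}}(x)$. To the second part we apply the last bound of Lemma~\ref{lem-ruin} with $R=2^{k+2}$. We obtain
\[
a_{k+1}\le c_\eta\,b_{2^{k+1}}(x)+c(\eta+2^{-k})a_k,
\]
where $c$ does not depend on $\eta$. By Lemma~\ref{lem-donsker}(a), we can choose $\eta$ and $j_0$ so that
\[
\frac{a_{k+1}}{b_{2^{k+1}}(x)}\le c_\eta+\frac12\,\frac{a_k}{b_{2^k}(x)},\quad k\ge j\ge j_0.
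\]
Since $a_j\le1$, this proves~\eqref{eq-A}.

The same recursion holds for $a_k=\P_x(\tau>4^k)$: one splits according to $\delta(S(4^k))$ and uses the first bound of Lemma~\ref{lem-ruin}. As $b_{2^{j_0}}(x)\ge b_{2^{j_0}}(0)>0$, the upper bound in~\eqref{eq-surv} follows. The lower bound holds because $\inf_R\P_{v_R}(\tau>R^2)>0$, by Donsker's theorem and (A0).
\end{proof}

We shall use the starting points $x_j=\lfloor2^j/|v|\rfloor v$. For large $j$ they satisfy $|x_j|\le2^j$ and $b_{2^j}(x_j)\ge c$. Hence, by~\eqref{eq-A},
\be\label{eq-Axj}
\P_{x_j}(A_{j,k})\le\P_{x_j}(A_{j,k-1})\le c\,b_{2^k}(x_j),\quad k\ge j.
\ee

\subsection{Proof of Theorem~\ref{th1}}
We begin with (iii). The functions $g_n=b_n/b_n(0)$ belong to $\F$. By~\eqref{eq-low} and~\eqref{eq-doub}, $g_n(x)\le c(1+|x|)^q$, where we may take $q=2$ if $p<2$, and $q=p$ if $r>2$. In each of the three cases of (iii), dominated convergence shows that any pointwise limit point of $(g_n)$ is a harmonic function.

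When $\E_0(\tau)=\infty$, assertions (i) and (ii) are given by Proposition~\ref{pr-IR}(b). From now on we assume that $\E_0(\tau)<\infty$. The main step is the following converse of~\eqref{eq-low}.

\begin{lemma}\label{lem-key} For every minimal harmonic function $h$ there is a constant $c_h$ such that, for each $x\in E$ and all sufficiently large $k$,
\be\label{eq-key}
h(x)\le c_h\,b_{2^k}(x)\,\bar h(2^k).
\ee
\end{lemma}
\begin{proof} Let $\P^h_x$ be the law of the $h$-transform of $(X(t))$. Under this law $\tau=\infty$ and all the times $\theta_k$ are finite. On $A_{j,k-1}\setminus A_{j,k}$, the step made at time $\theta_k$ is longer than $2^k$. By the strong Markov property, Lemma~\ref{lem-ruin} and~\eqref{eq-Axj},
\[
h(x_j)\,\P^h_{x_j}(A_{j,k-1}\setminus A_{j,k})\le c\,b_{2^k}(x_j)\,4^kJ_h(2^k).
\]
We sum over $k\ge j$ and insert~\eqref{eq-Jh}. For the first term of~\eqref{eq-Jh} we use the bound
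\[
\sum_k4^kb_{2^k}(x_j)\le c\,\E_{x_j}(\tau)\le c\,h(x_j)/h(0),
\]
which follows from~\eqref{eq-surv} and Proposition~\ref{pr-IR}(c). For the second term we use~\eqref{eq-low}. This gives
\be\label{eq-over}
1-\P^h_{x_j}\Bigl(\bigcap_{k\ge j}A_{j,k}\Bigr)\le \frac{c}{h(0)}\sum_{|z|>2^j}\mu(z)h(z)+c\sum_{k\ge j}8^k\sum_{|z|>2^k}\mu(z)\frac{\bar h(|z|)}{|z|\,\bar h(2^k)}.
\ee
The first sum tends to $0$ as $j\to\infty$, because $\sum_z\mu(z)h(z)=h(0)$. If~\eqref{eq-doub} holds with exponent $q$, the second sum is at most
\[
c\sum_z\mu(z)|z|^{q-1}\sum_{k\ge j:\ 2^k<|z|}2^{k(3-q)}.
\]
When $p<3$ we take $q\in(p,3)$ and get the bound $c\sum_{|z|>2^j}|z|^2\mu(z)$. When $p\ge3$ we take $q=r+1$. Then $q\ge p$ and $q>3$ by admissibility, Proposition~\ref{pr-exact} applies, and we get the bound $c\,2^{j(3-q)}M_r$. In both cases the right-hand side of~\eqref{eq-over} tends to $0$.

Thus the event $\Omega$ that $|S(\theta_k)|\le3\cdot2^k$ for all large $k$ has positive $\P^h_{x_j}$-probability for large $j$. This event is invariant under the time shift, so $x\mapsto h(x)\P_x^h(\Omega)$ is a harmonic function below $h$. By minimality, $\P^h_x(\Omega)$ is a constant $\lambda>0$.

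Given $x\in E$, choose $j\ge j_0$ such that $\P^h_x(A_{j,k})\ge\lambda/2$ for all $k\geq j$. Then
\[
\tfrac\lambda2h(x)\le\E_x\bigl(h(S(\theta_k));A_{j,k}\bigr)\le\bar h(3\cdot2^k)\,\P_x(A_{j,k}).
\]
By~\eqref{eq-doub} and~\eqref{eq-A}, this implies~\eqref{eq-key} as soon as $2^{j-k}\le b_{2^j}(x)$.
\end{proof}

Let now $h_1$ and $h_2$ be minimal harmonic functions. After exchanging them if necessary, we have $\bar h_1(2^k)\le\bar h_2(2^k)$ for infinitely many $k$. By~\eqref{eq-key} for $h_1$ and~\eqref{eq-low} for $h_2$, we get $h_1\le c_{h_1}h_2$ on $E$. Hence $h_1$ and $h_2$ are proportional, and (i) follows from the Poisson--Martin theorem.

To prove (ii), let $h$ be a harmonic function with $h(0)=1$; by (i) it is minimal. Put $f_n(x)=\P_x(\tau>n)/\P_0(\tau>n)$. By~\eqref{eq-key} at $x=0$ and Lemma~\ref{lem-donsker}(a), $b_R(0)\bar h(R)\ge c$ for all $R$. Together with~\eqref{eq-low} and~\eqref{eq-surv}, this gives $f_n\le ch$. Next, with $m=\lfloor n/2\rfloor$,
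\[
0\le f_n(x)-Pf_n(x)=\frac{\P_x(\tau=n+1)}{\P_0(\tau>n)}\le\frac{\P_x(\tau>m)}{\P_0(\tau>n)}\,\sup_{y\in E}\P_y(\tau=n+1-m).
\]
The last ratio is bounded in $n$, by~\eqref{eq-surv}, Lemma~\ref{lem-donsker}(a) and $f_m\le ch$. For any $R$,
\[
\P_y(\tau=l+1)\le\mu(|z|>R)+\P_y(S(l)\in\Cb)-\P_y(S(l)\in v_R+\Cb).
\]
The central limit theorem holds uniformly over convex sets~\cite{Rao}. So the difference of the last two terms tends to $0$ as $l\to\infty$, uniformly in $y$. Therefore $f_n-Pf_n\to0$ pointwise. By dominated convergence, every limit point of $(f_n)$ is a harmonic function with value $1$ at $0$, and hence equals $h$. Theorem~\ref{th1} is proved.

\section{Proof of Theorem~\ref{th2}}\label{sec-th2}

\subsection{Preliminary results}
Here $p\ge3$, so $\C$ is not a half-space. Take a point of $\C$ and a nearest boundary point $\zeta$. Then $\C$ contains an open ball tangent to $\partial\C$ at $\zeta$. If $-\zeta$ were in $\Cb$, the cone would be invariant under translation by $\zeta$. It would then contain a ball tangent at $0$, and so be a half-space. Thus $-\zeta\notin\Cb$. After scaling, we have unit vectors $\zeta\perp\nu$ and a number $\varrho>0$ such that
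\[
\{x:|x-\zeta-\varrho\nu|<\varrho\}\subset\C\subset\{x:\langle\nu,x\rangle>0\}.
\]
Near the ray through $\zeta$, the linear bound~\eqref{eq-lin} has a converse.

\begin{lemma}\label{lem-hopf} Assume {\rm (A0)--(A2)} and fix $A\geq 1$. Let $s\ge1$, and let $x=R\zeta+w_0\in\Z^d$ with $\langle\nu,w_0\rangle\ge s$ and $|w_0|\le As$. If $R/s$ is large enough, then $x\in E$ and $b_R(x)\ge cs/R$.
\end{lemma}
\begin{proof} Choose $M\ge1$ with $M\langle\nu,\Gamma\nu\rangle\ge2\tr\Gamma/\varrho$, and put $\eps=1/(4M)$ and
\[
\phi(w)=\langle\nu,w\rangle+\bigl(M\langle\nu,w\rangle^2-2|w|^2/\varrho\bigr)/R.
\]
With $Y(t)=S(t)-R\zeta$, the sequence $\phi(Y(t))$ is a submartingale. If $|w|\le2\eps R$ and $\phi(w)>0$, then $\langle\nu,w\rangle>|w|^2/(\varrho R)$. Hence $|w-\varrho R\nu|^2<\varrho^2R^2-|w|^2$, so that
\be\label{eq-depth}
R\zeta+w\in\C\quad\text{and}\quad\delta(R\zeta+w)\ge|w|^2/(2\varrho R).
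\ee
For large $R/s$ we have $\phi(w_0)\ge s/2$ and $|w_0|<\eps R$; in particular $x\in E$.

Let $T$ be the exit time of $(Y(t))$ from $\{\phi>0,\ |w|<\eps R\}$. Then $T\le T_{2R}\wedge\tau$, so $\E_x(T)\le csR$ by Lemma~\ref{lem-ruin}. Let $z$ be the step made at time $T$. If $|z|>\eps R$, then $\phi(Y(T))\le c|z|^2/R$. If $|z|\le\eps R$ and $\phi(Y(T))>0$, then $\eps R\le|Y(T)|\le2\eps R$. In that case $\phi(Y(T))\le cR$, and~\eqref{eq-depth} applies. Optional stopping therefore gives
\[
\frac s2\le cR\,\P_x\Bigl(T<\tau,\ \delta(S(T))\ge\frac{\eps^2R}{2\varrho}\Bigr)+cs\sum_{|z|>\eps R}|z|^2\mu(z).
\]
The last sum tends to $0$ as $R\to\infty$, and Lemma~\ref{lem-donsker}(b) completes the proof.
\end{proof}

The next lemma is needed only for $(p,r)=(3,2)$. For $W\subset\Z^d$, let $\K_W$ be the convex cone of symmetric matrices generated by $ww^{\top}$, $w\in W$.

\begin{lemma}\label{lem-cov} Let $p(\C,\Gamma)=3$. There are a finite set $W\subset\Z^d\setminus(\Cb\cup-\Cb)$ and positive definite matrices $\Gamma_m\to\Gamma$ such that, for all $m\ge1$, $p(\C,\Gamma_m)>3$ and $\Gamma_{m+1}-\Gamma_m$ is interior to $\K_W$.
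\end{lemma}
\begin{proof} Let $O=\R^d\setminus(\Cb\cup-\Cb)$. This open cone contains $\zeta-\eps\nu$ for small $\eps>0$. Its closure contains every $y\in\partial\C$. This is clear if $-y\notin\Cb$, and otherwise $O$ is invariant under translation by $y$.

Suppose that $\Gamma$ is not interior to $\K_{O\cap\Z^d}$. By separation, there is a non-zero quadratic form $\psi(x)=\langle x,Qx\rangle$ with $\tr(Q\Gamma)\ge0$ and $\psi\le0$ on $O$, hence also on $\partial\C$. Such a form takes a positive value. Being even, it does so at some $x\in\C$ with $|x|\le1$. But $\psi(B(t))$ is a submartingale, so~\eqref{eq-BM} gives $\psi(x)\le cK^{2-3}$ for all large $K$, a contradiction. Thus $\Gamma$ is interior to $\K_W$ for some finite $W\subset O\cap\Z^d$.

For $t>0$, the map $A_t=I+t\,v\nu^\top$ sends $\C$ into itself. It sends into $\C$ every boundary point $y$ with $\langle\nu,y\rangle>0$, and such points exist. Hence
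\[
p\bigl(\C,A_t^{-1}\Gamma(A_t^{-1})^\top\bigr)=p(A_t\C,\Gamma)>3.
\]
We can therefore choose $\Gamma'_m$ with $p(\C,\Gamma'_m)>3$ and $\|\Gamma_m'-\Gamma\|\le\eps4^{-m}$. For small $\eps$, the matrices $\Gamma_m=(1-2^{-m})\Gamma'_m$ have the required properties.
\end{proof}

\subsection{Construction of the random walk}
Given an increasing sequence of integers $(R_n)_{n\ge1}$, let $z_n$, for $n\ge2$, be a lattice point nearest to
\[
R_n\zeta-R_{\lfloor n/2\rfloor}\,\nu.
\]
The step $z_n$ has length about $R_n$, and it can be used only at distance at least about $R_{\lfloor n/2\rfloor}$ from the origin. Off the origin we put $\mu=\sum_{n\ge1}\mu_n$. Here $\mu_1$ is symmetric, finitely supported and charges $\pm v,\pm e_1,\dots,\pm e_d$. For $n\ge2$, the measure $\mu_n$ gives mass $\sigma_nR_n^{-2}$ to each of $\pm z_n$, where $0<\sigma_n\le1$. It also gives mass $\kappa_{n,w}R_n^{-2}\geq 0$ to each of $\pm R_nw$, for $w$ in a finite set $W\subset\Z^d\setminus(\Cb\cup-\Cb)$.

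Write $\Gamma(\lambda)=\sum_z\lambda(z)zz^\top$. We shall have $\Gamma(\mu)=\Gamma$. The mass off the origin is then at most $\tr\Gamma=1$, and the rest is put at $0$. Note that $\K_{\Z^d}$ is convex and dense in the cone of positive semi-definite matrices, so it contains every positive definite matrix. Hence $\mu_1$ can be chosen with any prescribed positive definite $\Gamma(\mu_1)$.

We shall also choose numbers $q_m>3$, $K_m\ge2|v|$ and $L_m\ge mK_m$. Put
\[
D_m=\frac{m\,L_m^{2q_m}}{1-2^{3-q_m}},\qquad\Pi_n=\prod_{k=2}^{n-1}\frac{D_k}{\sigma_k}.
\]
The parameters are required to satisfy (B1) and (B2) for all large $m$, and (B3).
{\em
\begin{enumerate}
\item[(B1)] $R_{m+1}\ge\max(R_m^2,L_m^2R_m)$ and $(R_m/R_{m+1})^{q_m-3}\le\sigma_{m+1}$.
\item[(B2)] $\P_{v_R}(T_{2K_mR}<\tau)\le(3K_m)^{-q_m}$ whenever $L_mR_m\le R\le R_{m+1}/L_m$.
\item[(B3)] $\sigma_nD_n^2\Pi_n^2\to0$ as $n\to\infty$.
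\end{enumerate}
}

\smallskip\noindent{\it The case $2\le r<p-1$.} Fix $r'$ and $q$ with $r+1<r'+1<q<p$. Take
\[
W=\emptyset,\qquad R_n=2^{n!},\qquad\sigma_n=\eps R_n^{2-r'}.
\]
Here $\eps$ is so small that $\Gamma-\sum_{n\ge2}\Gamma(\mu_n)$ is positive definite, and we choose $\mu_1$ with $\Gamma(\mu_1)$ equal to this matrix. Then $M_r<\infty$. By Lemma~\ref{lem-donsker}(c), (B2) holds with $q_m=q$, a large constant $K_m=K$, and $L_m=mK$. Condition (B1) holds because $q-3>r'-2$, and (B3) holds because $D_n\Pi_n=R_n^{o(1)}$.

\smallskip\noindent{\it The case $(p,r)=(3,2)$.} Take $W$ and $(\Gamma_m)$ from Lemma~\ref{lem-cov}, and $q_m\in(3,p(\C,\Gamma_m))$. Let $c_W=2+\max_{w\in W}|w|$. By~\eqref{eq-BM} for $\Gamma_m$, we can choose $K_m$ so that the Brownian analogue of the inequality in (B2) is strict.

There is then $L_m\ge mK_m$ such that this inequality holds for every $R$ and every symmetric step distribution $\mu'+\mu''$ with the following properties: $\mu'$ is supported by $\{|z|\le c_WR/L_m\}$, $\Gamma(\mu')=\Gamma_m$, and $\mu''$ has mass at most $4(L_mR)^{-2}$. Indeed, along any sequence of such data with $L_m$ replaced by $L\to\infty$, we have $R\to\infty$, and the rescaled walks converge to the Brownian motion with covariance $\Gamma_m$ by the functional Lindeberg theorem.

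The numbers $D_m$ are now fixed. Next we choose $\sigma_n$ recursively, so small that (B3) holds and that $\Gamma_n-\Gamma_{n-1}-2\sigma_nyy^\top\in\K_W$ for all $|y|\le2$. We choose $\mu_1$ with $\Gamma(\mu_1)=\Gamma_1$, and $R_1$ larger than its range. We let $(R_n)$ grow so fast that (B1) holds and $R_n/2\le|z_n|\le2R_n$. Finally we choose the $\kappa_{n,w}$ so that $\Gamma(\mu_n)=\Gamma_n-\Gamma_{n-1}$. Then $\Gamma(\mu)=\Gamma$. The measure $\mu''=\sum_{n>m}\mu_n$ has mass at most $4R_{m+1}^{-2}$, and $\mu'=\mu-\mu''$ is supported by $\{|z|\le c_WR_m\}$. So (B2) holds.

\smallskip
In both cases $\mu$ satisfies (A0)--(A2), and the results of Subsection~\ref{sub-prelim} apply. For large $n$, the steps $-z_n$ and $\pm R_nw$ are at distance at least $cR_n$ from $\Cb$, and $z_n$ is at distance at least $R_{\lfloor n/2\rfloor}/2$. In particular, from each point of $E$ only finitely many steps lead into $E$.

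\subsection{Proof of Theorem~\ref{th2}}
For $f\in\F$ write $F(R)=\bar f(R)/R^3$ and $F_m=F(R_m)$.

\begin{lemma}\label{lem-rec} There is $m_0$ with the following properties. For every $f\in\F$,
\be\label{eq-L}
\sigma_nF_n\le D_mF_m,\qquad m\ge m_0,\quad m<n\le2m+1.
\ee
If $f=b_{3R_N}$, or if $f$ is a harmonic function and $N=\infty$, then
\be\label{eq-U}
F_m\le D_m\sum_{m<n\le2m+1}\sigma_nF_{n\wedge N},\qquad m_0\le m<N.
\ee
\end{lemma}
\begin{proof} Let $m<n\le2m+1$, so that $\lfloor n/2\rfloor\le m$. For large $m$, Lemma~\ref{lem-hopf} applies to $x=v_{2R_m}+z_n$ with $R=R_n$ and $s=R_m/2$. By~\eqref{eq-J} and~\eqref{eq-low},
\[
\bar f(R_m)\ge cR_m^2\,\frac{\sigma_n}{R_n^2}\,f(x)\ge cR_m^2\,\frac{\sigma_n}{R_n^2}\,\frac{R_m}{R_n}\,\bar f(R_n).
\]
Thus $F_m\ge c\sigma_nF_n$, and~\eqref{eq-L} follows because $D_m\ge m$.

To prove~\eqref{eq-U}, denote its sum by $\Lambda$, and drop the index $m$ from $q_m,K_m,L_m$. Let $LR_m\le R\le R_{m+1}/L$, so that $mR_m\le KR\le R_{m+1}/m$. For large $m$, all steps of $\mu_1,\dots,\mu_m$ are shorter than $KR$. Among the other steps, only the $z_n$ with $m<n\le2m+1$ can lead from $v_{2KR}$ into $E$.

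For such $n$, the point $x=v_{2KR}+z_n$ satisfies $|x|\le3R_n/2$ and $\delta(x)\le cKR$. If $n\le N$, then~\eqref{eq-lin} gives $R_n^{-2}f(x)\le cKR\,F_n$. If $n>N$, then $R_n^{-2}f(x)\le R_N^{-4}\le cF_N$, because $f\le1$ and $\bar f(R_N)\ge c$. Hence $J_f(KR)\le cKR\,\Lambda$.

We now apply~\eqref{eq-split} at the point $v_R$, with $KR$ in place of $R$. By (B2) and Lemma~\ref{lem-ruin},
\[
F(R)\le(3K)^{3-q}F(3KR)+cK^3\Lambda .
\]
We iterate this inequality from $R=LR_m$ until the radius first exceeds $R_{m+1}/L$. The final radius $R'$ is at most $R_{m+1}$, so $F(R')\le L^3F_{m+1}$. Also $F_m\le L^3F(LR_m)$. Therefore
\[
F_m\le L^6\Bigl(\frac{L^2R_m}{R_{m+1}}\Bigr)^{q-3}F_{m+1}+\frac{cL^6\Lambda}{1-2^{3-q}}\le\frac{cL^{2q}}{1-2^{3-q}}\,\Lambda,
\]
where we used (B1) and $\sigma_{m+1}F_{m+1}\le\Lambda$. The constant $c$ does not depend on $m$ or $N$, so~\eqref{eq-U} holds for large $m$.
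\end{proof}

Since $\Pi_n\ge2^{n-a-1}D_a/\sigma_a$ for $n>a\geq 2$, condition (B3) allows us to increase $m_0$ so that
\be\label{eq-sig}
D_a\sum_{n>a}D_n\sigma_n\le\frac{\sigma_a}4\quad\text{and}\quad \sigma_aD_a\Pi_a\le1,\qquad a\ge m_0.
\ee

Call \emph{branch} a set $\omega=\{n_0,n_1,\dots\}$ with $n_0=1$ and $n_{i+1}\in\{2n_i,2n_i+1\}$. There are uncountably many branches, and two distinct branches have a finite intersection. Fix a branch $\omega$, and let $a(m)$ be its smallest element greater than $m$. Then $a(m)\le2m+1$.

\begin{lemma}\label{lem-branch} There is a harmonic function $f=h_\omega$ such that
\be\label{eq-branch}
F_m\le2D_m\sigma_{a(m)}F_{a(m)},\qquad m\ge m_0.
\ee
\end{lemma}
\begin{proof} Let $N\in\omega$ and $f=b_{3R_N}$. We prove the inequality for $m_0\le m<N$ by downward induction on $m$. Put $a=a(m)$. By~\eqref{eq-U}, it suffices to show that the terms with $n\ne a$ add up to at most $\sigma_aF_a$.

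If $m<n<a$, then $a(n)=a$, and $F_n\le2D_n\sigma_aF_a$ by the induction hypothesis. By~\eqref{eq-sig}, these terms add up to at most $\sigma_aF_a/2$.

Let now $a<n\le2m+1$. If $a=N$, then $F_{n\wedge N}=F_a$. If $a<N$, the next element $a'$ of $\omega$ satisfies $n<2a\le a'\le N$, so $a(n)=a'$. The induction hypothesis and~\eqref{eq-L} then give $F_n\le2D_n\sigma_{a'}F_{a'}\le2D_nD_aF_a$. In both cases $F_{n\wedge N}\le2D_nD_aF_a$. By~\eqref{eq-sig}, these terms also add up to at most $\sigma_aF_a/2$, and the induction is complete.

By~\eqref{eq-low} and~\eqref{eq-doub}, the functions $b_{3R_N}/b_{3R_N}(0)$, $N\in\omega$, have a pointwise limit point $h_\omega$, with $h_\omega(0)=1$. It satisfies~\eqref{eq-branch}. It is harmonic because each sum $Pf(x)$ has finitely many non-zero terms.
\end{proof}

We can now conclude. Let $(F_n)$ be the sequence associated with $h_\omega$. If $n>m_0$ and $n\notin\omega$, then $a(n)=a(n-1)$. So~\eqref{eq-branch} and~\eqref{eq-L} give $F_n\le2D_nD_{n-1}F_{n-1}$. By~\eqref{eq-L}, we also have $F_{k+1}\le D_kF_k/\sigma_{k+1}$ for all $k\ge m_0$. Consequently
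\be\label{eq-off}
F_n\le2F_{m_0}D_n\Pi_n,\qquad n>m_0,\ n\notin\omega.
\ee

Let $g$ be any harmonic function, and put $G_n=\bar g(R_n)/R_n^3>0$. By~\eqref{eq-U}, for each $m\ge m_0$ there is $n>m$ such that
\[
G_m\le(m+1)D_m\sigma_nG_n\le\sigma_nD_n\Pi_nG_n .
\]
We iterate this from $m_0$ and use the second inequality of~\eqref{eq-sig}. This produces an infinite set $I_g$ such that $G_{m_0}\le\sigma_nD_n\Pi_nG_n$ for all $n\in I_g$. If $g$ is bounded by a multiple of $h_\omega$, then~\eqref{eq-off} and (B3) show that $I_g\setminus\omega$ is finite. For a given $g$, this can happen for at most one branch $\omega$.

Suppose that there were only countably many minimal harmonic functions with value $1$ at $0$. By the Poisson--Martin theorem, each $h_\omega$ would dominate a positive multiple of one of them. Distinct branches would give distinct minimal functions, which is impossible. Theorem~\ref{th2} is proved.

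\section{Proof of Proposition~\ref{pr-exact}}\label{sec-exact}

Let $s=\min(1,r-2)$ and $\gamma=s/4$. We first show that, for $y\in E$ with $|y|\le2R$,
\be\label{eq-step}
\E_y\bigl(u(S(T_{2R}));\ T_{2R}<\tau,\ |S(T_{2R})|\le3R\bigr)\ge u(y)-cR^{p-\gamma}.
\ee
Let $\ell=R^{1-\gamma}$, and let $\varphi_\ell$ be a standard mollifier supported by the ball of radius $\ell$. Fix a smooth function $0\le\chi\le1$ that equals $1$ for $|x|\le3$ and $0$ for $|x|\ge4$. Put $u_R=\chi(\cdot/R)\,(u*\varphi_\ell)$. The derivatives of $u_R$ of order $i\le3$ are bounded by $cR^p\ell^{-i}$. Since $u$ is homogeneous and locally Lipschitz,
\[
|u_R-\chi(\cdot/R)u|\le cR^{p-1}\ell=cR^{p-\gamma}.
\]
The extension of $u$ by zero is subharmonic for $B$, so $\tr(\Gamma D^2u_R)\ge0$ in the ball of radius $2R$. The remainder in the second order Taylor expansion of $u_R(x+z)$ is at most $cR^p|z/\ell|^{2+s}$. Hence, for $|x|\le2R$,
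\[
\sum_z\mu(z)u_R(x+z)-u_R(x)\ge-cR^p\ell^{-2-s}\ge-cR^{p-2-\gamma}.
\]
As $\E_y(T_{2R})\le cR^2$, we get $\E_yu_R(S(T_{2R}\wedge\tau))\ge u(y)-cR^{p-\gamma}$. On $\{\tau\le T_{2R}\}$ the integrand is at most $cR^{p-\gamma}$. On $\{|S(T_{2R})|>3R\}$ it is at most $cR^p$, and this event has probability at most $cR^2\mu(|z|>R)\le cR^{-s}$. This proves~\eqref{eq-step}.

Let now $U_k=\E_{x_j}(u(S(\theta_k));A_{j,k})$ for $k\ge j$, and $U_{j-1}=u(x_j)$. By~\eqref{eq-step} with $R=2^k$,
\[
U_k\ge U_{k-1}-c\,2^{k(p-\gamma)}\,\P_{x_j}(A_{j,k-1}).
\]
By Lemma~\ref{lem-donsker}(c), there is an integer $m$ such that
\[
\P_{x_j}(A_{j,k+m})\le2^{-m(p-\gamma/2)}\,\P_{x_j}(A_{j,k})
\]
for all large $j$ and all $k\ge j$. Thus $\P_{x_j}(A_{j,k-1})\le c\,2^{-(k-j)(p-\gamma/2)}$. Summing over $k$, we find that for large $j$ and all $k\geq j$,
\[
U_k\ge u(x_j)-c\,2^{j(p-\gamma)}\ge c\,2^{jp}.
\]
On the other hand, $U_k\le c\,2^{kp}\,b_{2^k}(x_j)$ by~\eqref{eq-Axj}. Hence $b_{2^k}(x_j)\ge c\,2^{(j-k)p}$, and by~\eqref{eq-low},
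\[
\bar f(2^j)\ge f(x_j)\ge c\,2^{(j-k)p}\bar f(2^k),\quad f\in\F.
\]
Bounded and non-dyadic radii are covered by Lemma~\ref{lem-donsker}(a). The proposition is proved.

\begin{thebibliography}{99}
\bibitem{BS} R.~Ba\~nuelos and R.~G. Smits, \emph{Brownian motion in cones}, Probab. Theory Related Fields \textbf{108} (1997), 299--319.
\bibitem{Bass} R.~F. Bass, \emph{Probabilistic techniques in analysis}, Springer, 1995.
\bibitem{BKK} K.~Bogdan, T.~Kulczycki and M.~Kwa\'snicki, \emph{Estimates and structure of $\alpha$-harmonic functions}, Probab. Theory Related Fields \textbf{140} (2008), 345--381.
\bibitem{BMS} A.~Bouaziz, S.~Mustapha and M.~Sifi, \emph{Discrete harmonic functions on an orthant in $\Z^d$}, Electron. Commun. Probab. \textbf{20} (2015).
\bibitem{DW15} D.~Denisov and V.~Wachtel, \emph{Random walks in cones}, Ann. Probab. \textbf{43} (2015), 992--1044.
\bibitem{DW19} D.~Denisov and V.~Wachtel, \emph{Alternative constructions of a harmonic function for a random walk in a cone}, Electron. J. Probab. \textbf{24} (2019), no.~92.
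\bibitem{DW24} D.~Denisov and V.~Wachtel, \emph{Random walks in cones revisited}, arXiv:2112.10244.
\bibitem{Doney} R.~A. Doney, \emph{The Martin boundary and ratio limit theorems for killed random walks}, J. London Math. Soc. \textbf{58} (1998), 761--768.
\bibitem{DRTW} J.~Duraj, K.~Raschel, P.~Tarrago and V.~Wachtel, \emph{Martin boundary of random walks in convex cones}, Ann. H. Lebesgue \textbf{5} (2022), 559--609.
\bibitem{DuW} J.~Duraj and V.~Wachtel, \emph{Green function of a random walk in a cone}, arXiv:1807.07360.
\bibitem{Dynkin} E.~B. Dynkin, \emph{Boundary theory of Markov processes (the discrete case)}, Russian Math. Surveys \textbf{24} (1969), no.~2, 1--42.
\bibitem{EK} A.~Erschler and V.~A. Kaimanovich, \emph{Arboreal structures on groups and the associated boundaries}, Geom. Funct. Anal. \textbf{33} (2023).
\bibitem{IR} I.~Ignatiouk-Robert, \emph{Harmonic functions of random walks in a semigroup via ladder heights}, J. Theoret. Probab. \textbf{34} (2021); statements are numbered as in arXiv:1803.05682.
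\bibitem{LL} G.~F. Lawler and V.~Limic, \emph{Random walk: a modern introduction}, Cambridge University Press, 2010.
\bibitem{MS} S.~Mustapha and M.~Sifi, \emph{Discrete harmonic functions in Lipschitz domains}, arXiv:1901.00637.
\bibitem{Rao} R.~Ranga Rao, \emph{Relations between weak and uniform convergence of measures with applications}, Ann. Math. Statist. \textbf{33} (1962), 659--680.
\bibitem{Raschel} K.~Raschel, \emph{Random walks in the quarter plane, discrete harmonic functions and conformal mappings}, Stochastic Process. Appl. \textbf{124} (2014), 3147--3178.
\bibitem{Var} N.~Th. Varopoulos, \emph{Potential theory in conical domains}, Math. Proc. Cambridge Philos. Soc. \textbf{125} (1999), 335--384.
\bibitem{Wil} J.~A. Williamson, \emph{Random walks and Riesz kernels}, Pacific J. Math. \textbf{25} (1968), 393--415.
\end{thebibliography}

\end{document}
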